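# RESONANCE QUANTUM GATE WITH ANY NUMBER OF TERMINALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum network with $N$ wires and several point electrodes, one of which carries a single hole, is studied with the exact Coulomb potential and at finite coupling. We find a necessary and sufficient condition for a table of transmission probabilities, one row for each electrode, to be realized exactly by one fixed potential on the network. The condition is topological and does not depend on the size of the device. A ring with three or more outputs is never lossless, while a ring with spokes can connect every pair of wires with probability one. For the ring itself we obtain a sharp lower bound for the leakage and construct gates with any number of terminals, including an exactly solvable family which attains the bound in the limit of weak coupling. The working parameters of its triadic member are calculated in closed form.

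## 1. Scattering problem and multi-terminal switching

When the wires of a semiconductor network carry only one mode at the Fermi level, its conductance is determined by the scattering matrix of a Schrödinger operator on a graph [1]. Suppose that the wires are weakly joined to a ring or a well at points $a_1,\dots,a_N$, and that the Fermi level is a simple eigenvalue with eigenfunction $\varphi$. It was shown in [2], [3] that the transmission coefficient is then

$$S_{ts}=\frac{2\varphi(a_s)\varphi(a_t)}{\sum_j\varphi(a_j)^2}+O(\beta^2),\qquad s\ne t, \tag{1}$$

where $\beta$ measures the transparency of the contacts. Thus a zero of $\varphi$ blocks a wire. Avdonin, Bagraev, Mikhailova and Pavlov [4] used this effect to propose a Resonance Quantum Gate (RQG): a ring with one input and three outputs, in which the zeros are moved by transferring a single hole between electrodes. Their design keeps the first harmonic of the Coulomb potential and rests on a numerical solution of the Mathieu equation. Its transmission at finite coupling is not evaluated.

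Switches with three outputs based on quantum wells and coupled waveguides were studied in [5], [6]. Exact routing into two outputs according to momentum was obtained for discrete graphs in [7], and an asymptotically lossless acoustic distributor with two outputs in [8]. Routing by many tunable scatterers has been demonstrated experimentally [9] and analysed by parameter counting and simulation [10]. Perfect routing to many sites of a closed graph is possible by means of complex edge weights [11]. A transfer matrix at one wave number can be prescribed by a complex potential [12]. In the RQG, however, the potential is real, and nothing changes from one regime to another except the position of one charge. We therefore consider the following extension of the inverse problem of [4], which, as far as we know, has not been solved.

*Each electrode is assigned an input wire and the probabilities with which the electron should leave through the $N$ wires. Find one fixed potential on the network which produces these probabilities whenever the hole sits on the corresponding electrode.*

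Call a contact *blocked* in a given regime if it is not the input and its prescribed probability is zero. Our main result, stated precisely as (E) in Section 4, is the following.

*For electrodes in general position, the problem is solvable if and only if in each regime every unblocked contact is joined to the input by a path avoiding the blocked contacts.*

Here each contact is assumed to meet at least two edges of the network. There is no restriction on the number of wires or electrodes, on the size of the network, or on $\beta$. In particular the triadic gate of [4] cannot be made lossless by any potential, but it can be after one chord is added to the ring.

On the ring we determine the unavoidable leakage, with the sharp constant. We also show that the model of [4], with no additional potential, admits a gate connecting all pairs of any $N$ wires with loss $O(\beta^4)$.

The paper is arranged as follows. In Section 2 we find which transfer matrices a single hole can produce. In Section 3 we derive the boundary conditions, an exact counterpart of (1), and the bound for the leakage. In Section 4 we solve the inverse problem and construct the gates. In the last Section 5 we calculate the working parameters of a triadic gate.

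As in [4], we treat the hole as a static charge and assume the semi-infinite wires to be screened from it. All exact statements concern the Fermi level. We do not estimate the manufacturing tolerances or the amplitude of the potential in (E), which may be large.

## 2. Gate governed by a single hole

Let $\Gamma$ be a finite connected graph in space whose edges are regular analytic curves $\xi(x)$, parametrized by arc length. We measure lengths in units of $R$, which for a ring is its radius. If the hole sits at a point $b\notin\Gamma$, the equation on the edges at the Fermi level $E_f$ is

$$-\psi''+\Big(V(x)-\frac{Q}{|\xi(x)-b|}\Big)\psi=\lambda\psi,\qquad Q=\frac{2R}{a_B},\quad \lambda=\frac{2mR^2(E_f-V_0)}{\hbar^2}. \tag{2}$$

Here $a_B$ is the effective Bohr radius and $V_0$ is a constant shift. The real function $V$ is the *static potential*, fixed when the device is made. The transfer matrix of an interval carries $(\psi,\psi')$ from its left end to its right end and belongs to $SL(2,\mathbb R)$.

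The electrodes $b_1,\dots,b_M\notin\Gamma$ are *in general position* if no edge lies in the plane equidistant from two of them. For distinct electrodes near a ring, this only excludes pairs of mirror images in the plane of the ring.

**(A)** *For electrodes in general position, any edge, and any $\mathcal T_1,\dots,\mathcal T_M\in SL(2,\mathbb R)$, there is a smooth $V$, compactly supported inside the edge, such that the transfer matrix of the edge is $\mathcal T_n$ when the hole sits at $b_n$, for every $n$.*

We regard $V$ as a control. The tools are standard in control theory: Lie saturation [13], conjugation by short pulses (compare [14]), and generation of polynomials by commutators [15].

Put $W_n(x)=-\lambda-Q/|\xi(x)-b_n|$. By analyticity there is an open interval $I_0$ at each point of which the numbers $W_n(x)$ are pairwise different. Let $G=SL(2,\mathbb R)^M$, and let $\mathbf T(I,V)\in G$ be the collection of the $M$ transfer matrices of an interval $I$. We identify a single matrix $A$ with $(A,\dots,A)$ and write

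$$E_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad E_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad D_d=\begin{pmatrix}d&0\\0&1/d\end{pmatrix}.$$

*Approximation.* For $x\in I_0$ let $\Sigma(x)$ be the set of all limits of $\mathbf T(I,V)$, with $V\in C_0^\infty(I)$, along sequences of closed intervals which lie strictly to the right of $x$ and shrink to $x$. This set is closed. It is also a semigroup: approximate the factor acting second, and then approximate the factor acting first on an interval still closer to $x$. The gap between the two intervals contributes a matrix close to the identity.

A narrow bump with integral $\mu$ shows that $e^{\mu E_-}\in\Sigma(x)$ for all real $\mu$. With $V=0$ and $c_n=W_n(x)$, the transfer matrices of $[x+\tau,x+2\tau]$ are

$$U_\tau=\begin{pmatrix}1+O(\tau^2)&\tau+O(\tau^3)\\ c_n\tau+O(\tau^2)&1+O(\tau^2)\end{pmatrix}.$$

If $A_\tau,B_\tau$ belong to $\Sigma(x')$ for all $x'\in I_0$, then any limit of $A_\tau U_\tau B_\tau$ as $\tau\to0$ belongs to $\Sigma(x)$. Indeed, for fixed $\tau$ we may approximate $B_\tau$ at $x+\tau$ and $A_\tau$ at $x+2\tau$ as accurately as we wish. We apply this remark successively to the limits

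$$e^{(1/d-1)E_-/\tau}\,U_\tau\,e^{(d-1)E_-/\tau}\to D_d\qquad(d\neq0),$$

$$D_{1/\sqrt\tau}\,U_\tau\,D_{\sqrt\tau}\to e^{E_+},\qquad D_{\sqrt{\tau/\mu}}\,U_\tau\,D_{\sqrt{\mu/\tau}}\to\big(e^{\mu c_nE_-}\big)_n\qquad(\mu>0).$$

The products $e^{\mu E_-}D_de^{E_+}e^{\mu'E_-}$ give every unimodular matrix with non-zero upper right entry. Hence $\Sigma(x)$ contains all single matrices. Conjugating the last limit by the rotation through $\pi/2$ gives $(e^{-\mu c_nE_+})_n$. The Lie product formula then gives the rotations $(e^{\mu c_n(E_--E_+)})_n$ for $\mu>0$. A closed subsemigroup of a compact group is a group, so negative $\mu$ are allowed as well.

Consider the Lie algebra $\mathfrak h$ of the closed subgroup $\Sigma(x)\cap\Sigma(x)^{-1}$. It contains all $(X,\dots,X)$ and the element $(c_n(E_--E_+))_n$. Hence the $X$ with $(c_nX)_n\in\mathfrak h$ form a non-zero ideal of the simple algebra $sl(2,\mathbb R)$, that is, the whole algebra. Taking commutators we get $(c_n^pX)_n\in\mathfrak h$ for all $p\ge0$ and all $X$. Since the $c_n$ are different, Lagrange interpolation shows that $\mathfrak h$ is the Lie algebra of the connected group $G$. Thus $\Sigma(x)=G$. Consequently, on any fixed interval $I$ overlapping $I_0$, the elements $\mathbf T(I,V)$ are dense in $G$.

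*Exact equality.* Cut the edge $[0,\ell]$ at $x_*\in I_0$ and put $\Phi(x)=\mathbf T([0,x],V)$. Variation of constants gives

$$\Phi(x_*)^{-1}\,\delta\Phi(x_*)=\int_0^{x_*}\delta V(x)\,\Phi(x)^{-1}E_-\Phi(x)\,dx .$$

The elements $h^{-1}E_-h$, $h\in G$, span an ideal with non-zero projection onto each simple factor, so they span the whole Lie algebra. Choose $h_1,\dots,h_{3M}$ which give a basis, and points $x_1<\dots<x_{3M}<x_*$ in $I_0$. By density we can choose $V$, interval by interval, so that each $\Phi(x_p)$ is close to $h_p$. Bumps $\delta V$ at the points $x_p$ then show that the differential is surjective.

By the inverse function theorem, the attainable elements on $[0,x_*]$ contain a non-empty open set $O$. Those on $[x_*,\ell]$ are dense, so one of them, $h$, satisfies $h^{-1}(\mathcal T_1,\dots,\mathcal T_M)\in O$. Joining the two potentials proves (A).

On a large ring the hole can adjust the arcs without any static potential. Let the contacts divide the unit circle into $N$ arcs of lengths $\ell_j$, and let $B$ be any closed disc strictly inside the ring, in its plane. Put $V=0$, $\lambda=k^2$, $Q=2k\zeta$. An arc has *phase* $\theta$ if its transfer matrix in the variables $(\psi,\psi'/k)$ is that of a free interval of length $\theta/k$.

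**(B)** *Let $\varepsilon>0$. If $\zeta$ is large enough, and then $k$ is large enough, for any $\theta_1,\dots,\theta_N$ there is $b\in B$ such that the transfer matrices of the arcs are within $\varepsilon$ of those with phases $\theta_1,\dots,\theta_N$.*

For fixed $\zeta$, the Liouville–Green approximation gives these matrices, with an error $O(1/k)$ uniform in $b\in B$, as those with phases

$$k\ell_j+\zeta F_j(b),\qquad F_j(b)=\int_{\text{arc }j}\frac{dx}{|\xi(x)-b|}.$$

The $F_j$ are analytic in the open unit disc. When $b$ approaches an inner point of the arc $j$, the function $F_j$ tends to infinity and the others stay bounded. So a non-trivial integer combination $F=\sum n_jF_j$ is not constant, and $\nabla F\ne0$ almost everywhere.

The image of the area measure on $B$ under $F$ is therefore absolutely continuous, and $\int_Be^{i\zeta F}db\to0$ by the Riemann–Lebesgue lemma. By Weyl's criterion the points $(\zeta F_j(b))_j$ become uniformly distributed modulo $2\pi$ as $\zeta\to\infty$. They form an arbitrarily fine net on the torus, and the shift by $(k\ell_j)_j$ preserves this property. This proves (B). Equidistribution of the edge phases with respect to the energy is used in a similar way in [16].

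## 3. Contact conditions and the transmission coefficient

Attach identical wires at distinct vertices $a_1,\dots,a_N$, where $N\ge3$, and impose continuity and the Kirchhoff condition at all vertices. Let $f$ be the outgoing solution on a wire, normalized at the contact by

$$f(0)=1,\qquad f'(0)=-\gamma+ig .$$

Here $\gamma$ is real and $g>0$ is the current carried by $f$.

For the split-gate of [4], let $l$ be the width of the barrier, $r$ the decay rate under it, and $\kappa$ the wave number beyond it. Matching at the end of the barrier gives

$$g=\frac{\kappa}{\cosh^2rl+(\kappa/r)^2\sinh^2rl}\le\kappa\beta^2,\qquad \gamma=g\Big(\frac r\kappa+\frac\kappa r\Big)\sinh rl\cosh rl,$$

where $\beta=1/\cosh rl$. Without the barrier, $\gamma=0$ and $g=\kappa$. We can also have $\gamma=0$ with any $g\in(0,\kappa]$. For this it suffices to move a suitable barrier along the wire by less than half a wavelength, so that the contact falls at a maximum of $|f|$.

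For an electron arriving through the wire $s$ we use the Ansatz $\delta_{js}\bar f+S_{js}f$ on the wire $j$. Eliminating the wires, we obtain

$$u_j:=\psi(a_j)=\delta_{js}+S_{js},\qquad \sum\psi'(a_j)=(\gamma-ig)u_j+2ig\,\delta_{js}. \tag{3}$$

The sum is taken over the derivatives directed from $a_j$ into $\Gamma$.

Put $P_j=|S_{js}|^2$. The normalized current $J=g^{-1}\operatorname{Im}(\bar\psi\psi')$ is constant on each edge. By (3), the total current leaving a vertex into $\Gamma$ is

$$1-P_s\ \text{ at }a_s,\qquad -P_j\ \text{ at }a_j\ (j\ne s),\qquad 0\ \text{ at other vertices}. \tag{4}$$

The scattering solution exists by the general theory [1]. For a solution of the homogeneous problem the same balance gives $\sum|u_j|^2=0$. Hence any solution of (2), (3) gives the correct coefficients $S_{js}$.

For the rest of this section $\Gamma$ is a ring. The input $a_s$ and the output $a_t$ divide it into two sides, labelled $\pm$ and both directed from $a_s$ to $a_t$. Let them contain $N_\pm$ intermediate contacts, and put

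$$\nu=\frac{N_+N_-}{N_++N_-},\qquad \Lambda=\sum_{j\ne s,t}P_j .$$

Thus $\Lambda$ is the leakage into the wrong wires.

The *closed ring* is described by (2) and the condition $\sum\psi'(a_j)=\gamma\psi(a_j)$. We call its real eigenfunction $\varphi$ *matched* if $\varphi(a_s)=1$, $\varphi(a_t)=\sigma=\pm1$, and $\varphi$ vanishes at all other contacts. Let $\chi_\pm$ solve the equations of the closed ring along the side $\pm$, with $\chi_\pm(a_s)=0$ and $\chi_\pm'(a_s)=1$.

**(C)** *If the closed ring has a matched eigenfunction at the Fermi level, then for every $g>0$*

$$S_{ts}=\frac{\sigma}{1+\eta},\qquad S_{ss}=\frac{\eta}{1+\eta},\qquad \eta=-\frac{ig}{2}\,\frac{z_+z_-}{z_++z_-}, \tag{5}$$

*where, summing over the intermediate contacts of each side,*

$$z_\pm=\sigma\chi_\pm(a_t)+ig\sum_{j\in\pm}\varphi'(a_j)^{-2}.$$

Indeed, the Wronskian $\Omega_\pm=\varphi\psi'-\varphi'\psi$ has no jump at a zero of $\varphi$, so it is constant on each side. Likewise $\varphi\chi_\pm'-\varphi'\chi_\pm=1$. At an intermediate contact this gives

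$$u_j=-\Omega_\pm/\varphi'(a_j),\qquad \chi_\pm(a_j)=-1/\varphi'(a_j).$$

The Wronskian $\chi_\pm\psi'-\chi_\pm'\psi$ starts with the value $-u_s$. At each intermediate contact it jumps by $-ig\chi_\pm(a_j)u_j=-ig\Omega_\pm\varphi'(a_j)^{-2}$. It ends with the value $\sigma\chi_\pm(a_t)\Omega_\pm-\sigma u_t$. Therefore

$$\sigma u_t-u_s=z_+\Omega_+=z_-\Omega_- .$$

The conditions (3) at the input and output read

$$\Omega_++\Omega_-=ig(2-u_s)=ig\,\sigma u_t .$$

Since $\operatorname{Im}(z_++z_-)>0$, we may eliminate $\Omega_\pm$ and obtain (5).

The two sides act as impedances in parallel. Each intermediate wire adds a resistance, even though it sits at a zero of $\varphi$; compare the side probes of [17]. The next estimate shows that no potential removes this resistance.

**(D)** *Let $N_\pm\ge1$ and let $V$ be any bounded real potential. Choose $k$ so that $\lambda-V+Q/|\xi-b|\le k^2$ and every arc has length at least $\pi/k$. Then*

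$$\Lambda\,\max_\Gamma|\psi|^2\ge\nu\,\frac{g^2}{k^2}P_t^2,\qquad \Lambda\int_\Gamma|\psi|^2dx\ge\frac{\pi g^2}{2k^3}\min(N_+,N_-)^2P_t^2 . \tag{6}$$

Let $I_\pm$ be the positive parts of the currents arriving at $a_t$, so that $I_++I_-\ge P_t$. By (4) the current does not increase along a side. Suppose $I_\pm>0$ and let $a_j$ be an intermediate contact of that side. The arc following $a_j$ carries a current at least $I_\pm$, so $u_j\ne0$.

On this arc $v=\operatorname{Im}(\bar u_j\psi)/|u_j|$ is a real solution. Measuring $x$ from $a_j$, we have $v(0)=0$ and $v'(0)\ge gI_\pm/|u_j|$. By the choice of $k$, the function $v'\sin kx-kv\cos kx$ does not decrease on $(0,\pi/k)$ as long as $v>0$. Hence $v/\sin kx$ does not decrease, and

$$|u_j|\,|\psi(x)|\ge\frac{gI_\pm}{k}\sin kx,\qquad 0\le x\le\pi/k .$$

This is also true if $I_\pm=0$. It follows that

$$P_j\max|\psi|^2\ge \frac{g^2I_\pm^2}{k^2},\qquad P_j\int_{\rm arc}|\psi|^2dx\ge\frac{\pi g^2I_\pm^2}{2k^3}.$$

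Summing the first inequality and using $N_+I_+^2+N_-I_-^2\ge\nu(I_++I_-)^2$ gives the first bound in (6). Different contacts are followed by different arcs, so the second bound follows by the Cauchy–Schwarz inequality.

The dwell time on the ring is $(mR^2/\hbar g)\int|\psi|^2dx$. Thus, for given $g$ and $k$, a small leakage is paid for by slow operation. If instead the wave on the ring stays bounded and $P_t\to1$ as the barriers are widened, the leakage is at least of order $g^2\asymp\beta^4$. We show below that the constant $\nu$ is sharp.

## 4. Multi-terminal RQG

We begin with an arbitrary network. Assume that at least two edge ends of $\Gamma$ meet at every contact and that the electrodes are in general position. The contact parameters $\gamma$ and $g>0$ are arbitrary. For each electrode $b_n$ prescribe an input $s_n$ and numbers $P_j^n\ge0$ with $\sum_jP_j^n=1$.

**(E)** *A smooth static potential such that*

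$$|S_{js_n}|^2=P_j^n\quad\text{for all }j\text{ when the hole sits at }b_n,\qquad n=1,\dots,M,$$

*exists if and only if, for each $n$, every unblocked contact is joined to $a_{s_n}$ by a path avoiding the blocked contacts.*

*Necessity.* Fix $n$ and omit it from the notation. The wave vanishes at a blocked contact, so no edge ending there carries current. Remove the blocked contacts from $\Gamma$ and sum (4) over a component which does not contain $a_s$. The sum of the $P_j$ over this component is zero, so it contains no unblocked contact.

*Sufficiency.* For each $n$ we construct the Cauchy data of the required wave at the ends of the edges. After the blocked contacts are removed, choose a tree with root $a_s$ which spans the vertices of its component. To an edge of the tree assign a current, directed away from the root, equal to the sum of the $P_j$ over the contacts beyond that edge. To all other edges assign zero current. These currents satisfy (4).

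Assign the value $1+\sqrt{P_s}$ to the input, $\sqrt{P_j}$ to the other contacts, and $1$ to the remaining vertices. At a vertex of degree $d$ in $\Gamma$ with value $u>0$, give an edge with outgoing current $J$ the outgoing derivative

$$\frac{\gamma u}{d}+\frac{igJ}{u},$$

omitting the first term if the vertex is not a contact. At a blocked contact choose non-zero real derivatives with zero sum, which is possible since $d\ge2$. These data satisfy (3) and the Kirchhoff conditions. At the input we use $(1-P_s)/u_s=2-u_s$.

Now orient an edge and compare the two vectors $(\psi,\psi')$ assigned to its ends. If $J\ne0$, the real and imaginary parts of either vector form a real $2\times2$ matrix with the same determinant $gJ$. If $J=0$, both vectors are real and non-zero. In both cases some $\mathcal T_n\in SL(2,\mathbb R)$ carries the first vector to the second.

By (A), one potential on this edge realizes all of $\mathcal T_1,\dots,\mathcal T_M$. Doing this on every edge, we obtain for each $n$ a solution of (2), (3) with $S_{js}=\sqrt{P_j}$. This proves (E).

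Three consequences follow, for devices of any size.

1. On a ring, any list of connections can be realized with no reflection and with transmission arbitrarily close to one. Transmission equal to one is possible only between neighbouring wires.
2. In a triadic ring, exact blocking of the two outputs next to the input also blocks the third output. One chord from the input to the third output permits a lossless triadic gate.
3. If every contact of a ring is joined by a spoke to the centre, one hole and $N(N-1)/2$ electrodes can connect all pairs of wires without loss.

The whole scattering matrix can be prescribed on a richer network. *If every two contacts are joined by two edges, then any $M$ symmetric unitary matrices can be realized as the scattering matrices of the $M$ regimes, each up to an overall phase.*

To see this, choose the phase so that $I+S$ is invertible. Then (3) requires the map from contact values to sums of outgoing derivatives to be the real symmetric matrix $\gamma I+ig(I-S)(I+S)^{-1}$. An edge with transfer matrix $\mathcal T$, where $\mathcal T_{12}\ne0$, contributes to this map the block

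$$\frac1{\mathcal T_{12}}\begin{pmatrix}-\mathcal T_{11}&1\\1&-\mathcal T_{22}\end{pmatrix}.$$

This is an arbitrary real symmetric block with non-zero off-diagonal entry. Two such blocks for every pair give any real symmetric matrix, and (A) applies.

We return to the ring and give three designs in which the static potential is absent or weak. The first uses the model of [4].

**(F)** *Let $V=0$. Fix any $N$ contact points, the ratios $\gamma/k\ge0$ and $g/k\le2$, and a disc $B$ as in (B). If $\zeta$ is large enough, and then $k$ is large enough, for every pair $s\ne t$ there is an electrode position in $B$ for which*

$$1-|S_{ts}|^2<N^2\frac{g^2}{k^2}\le N^2\frac{\kappa^2}{k^2}\beta^4 .$$

First we choose ideal phases. Suppose $N_\pm\ge1$, so that $N\ge4$. Give the four arcs adjacent to $a_s,a_t$ the phase $\alpha\in(0,\pi)$ with $\cot\alpha=-\gamma/2k$, and give the other arcs the phase $0$ modulo $2\pi$. The function which starts on each side as $\sin(\alpha-kx)/\sin\alpha$ is then a matched eigenfunction with $\sigma=-1$. At the intermediate contacts $\varphi'^2=w^2$, where $w^2=k^2/\sin^2\alpha=k^2+\gamma^2/4$. Direct propagation gives

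$$\chi_\pm(a_t)=\frac{2k\cot\alpha+N_\pm\gamma}{w^2},\qquad z_\pm=\frac{-(N_\pm-1)\gamma+igN_\pm}{w^2}.$$

Both $z_\pm$ lie in one quadrant. Hence $z=z_+z_-/(z_++z_-)$ satisfies

$$|z|\le\min|z_\pm|\le \frac Nw,\qquad 0\le\operatorname{Im}z=|z|^2\sum_\pm\frac{\operatorname{Im}z_\pm}{|z_\pm|^2}\le\frac{Ng}{w^2}.$$

By (5),

$$1-|S_{ts}|^2\le2\operatorname{Re}\eta+|\eta|^2\le\Big(N+\frac{N^2}4\Big)\frac{g^2}{w^2}\le\frac{N^2g^2}{2k^2}.$$

If $a_s,a_t$ are neighbours, give the arc joining them the phase $0$. Give the other two arcs adjacent to them the phases $\alpha$ and $\alpha+\pi$, now with $\cot\alpha=-\gamma/k$, and give the remaining arcs the phase $0$. There is a matched eigenfunction equal to $\cos kx$ on the joining arc. The impedance of that side is zero, so $|S_{ts}|=1$.

In both cases the homogeneous problem has only the zero solution. Such a solution vanishes at all contacts, hence on an arc with phase $\alpha$, hence by (3) all round the ring. Therefore $S$ depends continuously on the transfer matrices near the ideal ones. In the variables $(\psi,\psi'/k)$ its only other parameters are $\gamma/k$ and $g/k$. Now (B) proves (F).

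In the other two designs $\gamma=0$, and the electrodes lie on the axis of the ring at heights $h_n$. The Coulomb potential is then exactly constant along the ring, and for $V=0$ the wave number is given by

$$k_n^2=\lambda+\frac{Q}{\sqrt{1+h_n^2}}. \tag{7}$$

Any $k_1,\dots,k_M$ can be obtained if $Q>\max k_n^2-\min k_n^2$, by taking $\lambda=\max k_n^2-Q$.

Take a list of $M$ pairs of wires in which no two wires belong to exactly the same pairs. Examples are all pairs, or all pairs containing one input. Choose distinct primes $p_1,\dots,p_M$ with product $\Pi$ and place the contacts at the angles

$$a_j=\pi\sum_{n:\ j\in\text{pair }n}\frac1{p_n}. \tag{8}$$

These points are different, because a non-empty signed sum of reciprocals of distinct primes is not an integer. Let $k_n$ be a positive multiple of $\Pi/p_n$ not divisible by $p_n$, and put $\alpha_n=\pi k_n/p_n$.

Modulo $\pi$, the number $k_na_j$ equals $\alpha_n$ on the pair $n=\{s,t\}$ and equals zero at all other contacts. So $\varphi=\sin k_nx/\sin k_na_s$ is matched. Also $\chi_\pm(a_t)=0$, since each side has phase divisible by $\pi$. Formula (5) gives the following result.

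**(G)** *For the contacts (8), with $V=0$ and $\gamma=0$, the hole on the electrode $n$ connects the pair $n$ with probability exactly*

$$|S_{ts}|^2=\Big(1+\frac{\nu g^2\sin^2\alpha_n}{2k_n^2}\Big)^{-2}. \tag{9}$$

These gates show that the first bound in (6) is sharp for all $N_\pm\ge1$. Use the list of all pairs and take $k_n\ge\Pi$, so that every arc has length at least $\pi/k_n$. As $g\to0$ we have $u_s\to1$ and $\Omega_\pm=O(g)$, and the jumps $-igu_j$ tend to zero. Hence $\psi\to\varphi$ uniformly, and $\max|\psi|^2\to1/\sin^2\alpha_n$. Since $\Lambda=2\eta/(1+\eta)^2$, the ratio of the two sides of that bound tends to one.

The radius needed in (G) grows rapidly with $M$. An arbitrarily weak static potential makes the growth polynomial and allows equally spaced contacts.

**(H)** *Let $a_j=2\pi j/N$ and $\gamma=0$, and fix any $g>0$ and $R>a_BN^2M^2/2$. For any list of $M$ pairs there are axial electrodes and static potentials $V_\varepsilon=O(\varepsilon)$ such that the hole on the electrode $n$ connects the pair $n$ with*

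$$1-|S_{ts}|^2=\nu g^2\varepsilon^2+O(\varepsilon^3),\qquad\varepsilon\to0 .$$

Choose $k_n=nN$ in (7), so that for $V=0$ all transfer matrices of the arcs equal $I$. Let $e_j^n$ be $1$ if $j$ belongs to the pair $n$, and $0$ otherwise. On the arc $[a_j,a_{j+1}]$ we require the $n$-th transfer matrix to carry $(\varepsilon e_j^n,1)$ to $(\varepsilon e_{j+1}^n,1)$, for every $n$.

These $2M$ equations hold at $\varepsilon=0$, $V=0$. Their gradients with respect to $V$ are non-zero multiples of $\sin^2k_nx$ and $\sin k_nx\cos k_nx$, which are linearly independent on the arc; compare [18]. The implicit function theorem gives a solution $V_\varepsilon=O(\varepsilon)$ in a finite-dimensional space of smooth functions supported inside the arc.

Dividing the resulting periodic solution by $\varepsilon$, we get a matched eigenfunction with $|\varphi'|=1/\varepsilon$ at all contacts. The transfer matrix of either side, taken in the direction of increasing angle, is $I+O(\varepsilon)$ and fixes the vector $(\varepsilon,1)$. So it equals $e^{\varepsilon E_+}e^{cE_-}e^{-\varepsilon E_+}$ with $c=O(\varepsilon)$. Its upper right entry $-c\varepsilon^2$ is unchanged when the direction is reversed, and equals $\chi_\pm(a_t)$. Thus $z_\pm=igN_\pm\varepsilon^2+O(\varepsilon^3)$, and (5) proves (H). This design needs no split-gates.

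## 5. Working parameters of the triadic RQG

Apply (G) to one input and three outputs, with the primes $2,3,5$. The input is attached at $186^\circ$. Take $R=100\,a_B$ and $\lambda=25$, so that $Q=200$ and $V_0=E_f-25\hbar^2/2mR^2$. Formulae (7)–(9) give the following working point.

| Output | $k_n$ | Height of the electrode | Transmission probability |
|---|---|---|---|
| $90^\circ$ | 15 | $0$ | $1$ |
| $36^\circ$ | 12 | $\sqrt{25839}\,R/119\approx1.35R$ | $1$ |
| $60^\circ$ | 10 | $\sqrt{55}\,R/3\approx2.47R$ | $(1+3g^2/1600)^{-2}$ |

Two regimes are lossless at every coupling, which by (E) is the largest possible number on a ring. In the third the transmission exceeds $0.996$ for $g\le1$.

To estimate the working temperature we keep the contact parameters at their Fermi-level values and replace $\lambda$ by $\lambda+gy/\pi$. With $k=k_n$, equations (2), (3) become

$$-\psi''-k^2\psi=g\Big(\frac y\pi\,\psi+i\sum_ju_j\,\delta(x-a_j)-2i\,\delta(x-a_s)\Big).$$

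Put $\mathbf e(x)=(\cos kx,\sin kx)^{\top}$. The part of $\psi$ orthogonal to these two functions is $O(g)(1+\max|\psi|)$, and the right-hand side must be orthogonal to both. Hence, as $g\to0$ with $y$ fixed, $\psi\to\mathbf c\cdot\mathbf e(x)$, where $\mathbf c$ solves the non-singular system

$$\Big(\sum_j\mathbf e(a_j)\mathbf e(a_j)^{\top}-iy\Big)\mathbf c=2\,\mathbf e(a_s).$$

The matrix $\sum_j\mathbf e(a_j)\mathbf e(a_j)^{\top}$ has trace $4$ and determinant $\omega=4\sin^2\alpha_n$, and $3\le\omega\le4$ in all three regimes. In this limit

$$S_{ts}=\pm\frac{\omega-2iy}{\omega-4iy-y^2},\qquad 1-|S_{ts}|^2=\frac{y^2(y^2+12-2\omega)}{\omega^2+(16-2\omega)y^2+y^4}\le\frac{12y^2}{\omega^2}\le\frac43y^2 .$$

Introduce the scaled temperature $\Theta=2mR^2k_BT/\hbar^2$. The derivative of the Fermi distribution gives the scaled energy the variance $\pi^2\Theta^2/3$. So, as $g\to0$ with $\Theta/g$ fixed, the limit of the averaged loss is at most

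$$\frac{4\pi^4}{9}\,\frac{\Theta^2}{g^2}.$$

This is below one per cent when $k_BT\le g\hbar^2/(140\,mR^2)$. The condition involves the width of the resonance and is stricter than the condition on the spacing of levels used in [4]. At this accuracy the gate is a low-temperature device.

## References

1. V. Kostrykin, R. Schrader, *Kirchhoff's rule for quantum wires*, J. Phys. A **32** (1999), 595–630.
2. V. Bogevolnov, A. Mikhailova, B. Pavlov, A. Yafyasov, *About scattering on the ring*, in: Recent Advances in Operator Theory, Birkhäuser, 2001, 155–173.
3. M. Harmer, A. Mikhailova, B. Pavlov, *Manipulating the electron current through a splitting*, Proc. Centre Math. Appl. **39** (2001), 118–131.
4. S. Avdonin, N. Bagraev, A. Mikhailova, B. Pavlov, *Resonance Quantum Gate*, arXiv:cond-mat/0207182.
5. N. Bagraev, A. Mikhailova, B. Pavlov, L. Prokhorov, A. Yafyasov, *Resonance quantum switch: search for working parameters*, arXiv:cond-mat/0404277.
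6. B. Pavlov, I. Popov, S. Frolov, *Quantum switch based on coupled waveguides*, Eur. Phys. J. B **21** (2001), 283.
7. A. Childs, D. Gosset, D. Nagaj, M. Raha, Z. Webb, *Momentum switches*, arXiv:1406.4510.
8. L. Chesnel, S. Nazarov, *Design of an acoustic energy distributor using thin resonant slits*, arXiv:2011.06810.
9. J. Sol, A. Alhulaymi, A. D. Stone, P. del Hougne, *Reflectionless programmable signal routers*, arXiv:2209.11991.
10. *Coherent control of wave scattering via minimal-parameter tuning of complex spectra*, arXiv:2510.13035.
11. S. Cavazzoni, G. Ragazzi, P. Bordone, M. Paris, *Perfect chiral quantum routing*, arXiv:2406.11834.
12. A. Mostafazadeh, *Unidirectionally invisible potentials as local building blocks of all scattering potentials*, arXiv:1407.1760.
13. V. Jurdjevic, *Geometric Control Theory*, Cambridge University Press, 1997.
14. K. Beauchard, E. Pozzoli, *Examples of small-time controllable Schrödinger equations*, arXiv:2407.05698.
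15. J.-S. Li, N. Khaneja, *Control of inhomogeneous quantum ensembles*, Phys. Rev. A **73** (2006), 030302.
16. F. Barra, P. Gaspard, *On the level spacing distribution in quantum graphs*, J. Stat. Phys. **101** (2000), 283–319.
17. M. Büttiker, *Role of quantum coherence in series resistors*, Phys. Rev. B **33** (1986), 3020.
18. J. Pöschel, E. Trubowitz, *Inverse Spectral Theory*, Academic Press, 1987.
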